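\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\newcommand{\sd}{\Sigma\Delta}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\osc}{osc}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{From compressed bit-streams to optimal error rates:\\ gaining one order in Sigma-Delta compressed sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Saab, Wang and Y{\i}lmaz showed that $m$ compressive samples, quantized by an $r$th-order $\sd$ scheme, can be compressed to $L$ integers and decoded with quantization error $O((L/m)^{r/2-3/4})$. The best exponent known for such samples, even without compression, is $r-1/2$. We obtain the exponent $r+1/2$ for the standard greedy scheme of every order, with no logarithmic loss. The result holds for sub-Gaussian measurements with a dither of any fixed small amplitude. For Gaussian measurements it also holds without dither if the signal norm is bounded below. The encoder is deterministic and linear, and the decoder solves $O(\log(2m/L))$ linear programs. The guarantee is uniform and covers noise and compressible signals. We prove that no decoder has a better exponent in $m$. We also prove that, for Gaussian measurements, stable recovery to accuracy $\cD$ requires on the order of $k\log(N/k)\log(1/\cD)$ bits from any encoder that does not know the sensing matrix. This matches our bit rate.
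\end{abstract}

\section{Introduction}

An analog-to-information converter (AIC) turns a signal into a short bit-stream from which the signal can be approximated. Saab, Wang and Y{\i}lmaz \cite{SWY} built one from compressive sampling, $\sd$ quantization and a linear encoder. We ask how accurate such a converter can be once its quantizer is fixed, and how many bits it must produce. Their model has the following parts.

\medskip\noindent{\bf Signals:} These are vectors $x\in\R^N$, typically close to $k$-sparse vectors.

\medskip\noindent{\bf Compressive sampling:} An $m\times N$ matrix $\Phi$ produces the samples $\Phi x+e$, where $e$ is unknown noise. We allow a known dither $\tau$ to be added.

\medskip\noindent{\bf Quantization:} A $\sd$ scheme of order $r\ge1$ replaces $y=\Phi x+e+\tau$ by a vector $q$ with entries in $\mathcal A_\delta^K=\{\pm(j-\frac12)\delta:1\le j\le K\}$.

\medskip\noindent{\bf Encoding (Compression):} A map $\mathcal E$ sends $q$ to one of at most $2^{\cR}$ codewords. We call $\cR$ the bit rate.

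\medskip\noindent{\bf Reconstruction:} A decoder computes an estimate $\hat x$ from $\mathcal E(q)$, $\Phi$ and $\tau$.

\subsection{Definitions and notation}
We write $\sigma_k(x)$ for the $\ell_1$ distance from $x$ to the $k$-sparse vectors, where $1\le k\le N$. The difference matrix is given by $(Du)_i=u_i-u_{i-1}$ with $u_0=0$, and $S=D^{-1}$ forms partial sums. Their sizes are determined by the context. The all-ones vector is $\one$. Rounding and the sawtooth function,
\[
[t]=\lfloor t+\tfrac12\rfloor,\qquad \psi(t)=t-[t]\in[-\tfrac12,\tfrac12),
\]
act on vectors entrywise.

\begin{defn}
A matrix $\Phi$ is \emph{sub-Gaussian} if its entries are independent, have mean zero and variance one, and satisfy $\E\exp(\Phi_{ij}^2/c_\Phi^2)\le2$ for a constant $c_\Phi$. It is \emph{Gaussian} if the entries are standard normal.
\end{defn}

\begin{defn}
For a partition $\cJ$ of $\{1,\dots,m\}$ into intervals and $f\in\R^m$, let
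\[
\|f\|_{\cJ}=\sum_{J\in\cJ}\ \max_{i\in J}\Big|\sum_{j\in J,\ j\le i}f_j\Big|.
\]
\end{defn}

Positive constants $c,C,\dots$ and those implied by $\lesssim$ depend only on $r$ and $c_\Phi$, unless a subscript or the text says otherwise.

\subsection{Main contributions}
The main theorem of \cite{SWY} encodes $q$ by $L\gtrsim k\log(N/k)$ integers and gives, for $\|e\|_\infty\le\varepsilon$,
\begin{equation}\label{eq:old}
\|x-\hat x\|_2\lesssim\delta\Big(\frac Lm\Big)^{r/2-3/4}+\sqrt{\frac mL}\,\varepsilon+\frac{\sigma_k(x)}{\sqrt k}.
\end{equation}
If the decoder sees all of $q$, the exponent improves to $r-1/2$ \cite{SWY15}. That exponent is also reached after block compression \cite{HS}. To our knowledge it is the best one proved for $r$th-order $\sd$ quantization of sub-Gaussian measurements. Our main result raises it by one. We state a simplified version here and the full version as Theorem~\ref{thm:main}.

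\begin{thm}\label{thm:intro}
Let $\Phi$ be sub-Gaussian, let the quantizer be greedy of order $r\ge1$, and let the dither be uniform on $[-\theta\delta,\theta\delta]^m$ with $0<\theta\le1$. Suppose that $K\le N/k$ and that $L$ is a multiple of $r+1$ with $Ck\log(\ee N/k)\le L\le m\le N$. There are a linear encoder with $L$ outputs and a decoder based on linear programming with the following property. With high probability, for all $x$ and $e$ within the range of the quantizer,
\[
\|x-\hat x\|_2\lesssim_\theta\delta\Big(\frac Lm\Big)^{r+1/2}+\sqrt{\frac mL}\,\|e\|_\infty+\frac{\sigma_k(x)}{\sqrt k}.
\]
\end{thm}

\begin{remark}[\bf Optimality]
No decoder does better than $\delta(k/m)^{r+1/2}$ for this quantizer, even if it knows the support and all of $q$ (Theorem~\ref{thm:cells}). Our bit rate is no larger than that of \cite{SWY} for the same $L$ and $m$. Theorem~\ref{thm:bits} gives a matching lower bound for encoders that do not know $\Phi$.
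\end{remark}

\begin{remark}[\bf One-bit quantization]
The greedy scheme can run with $r$ bits per sample. For $r=1$ we get one-bit quantization with error $(L/m)^{3/2}$, compared with $(L/m)^{1/2}$ in \cite{SWY15} and no decay in \eqref{eq:old}. We do not prove the exponent $r+1/2$ for non-greedy schemes, such as the one-bit schemes of order $r\ge2$ in \cite{G}. For every stable scheme our encoder and decoder attain $r-1/2$ without dither. This is optimal in that generality (Remark~\ref{rem:dead}).
\end{remark}

\begin{remark}[\bf Robustness]
Unlike the decoder of \cite{SWY}, ours needs no bound on the noise. The noise may depend on $\Phi$, $\tau$ and $x$.
\end{remark}

\subsection{Roadmap}
Sections~\ref{sec:problem} and~\ref{sec:prior} give the context and the earlier work. Section~\ref{sec:aic} defines the converter and Section~\ref{sec:main} states the results. The upper bounds are proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. One lemma is proved in the Appendix.

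\section{The quantization and encoding problems in compressed sensing}\label{sec:problem}

With direct access to a $k$-sparse vector in the unit ball, one can describe it to accuracy $\cD$ using about $k\log(N/k)+k\log(1/\cD)$ bits. An AIC sees only the samples. Among the requirements listed in \cite{SWY}, three matter here. The acquisition should be \emph{causal}, it should use a \emph{fixed alphabet}, and it should be \emph{universal}, meaning that it makes no use of $\Phi$.

Such a converter has two costs: the number of samples and the number of bits. For the first, the problem is to find the best exponent in \eqref{eq:old}. For the second, \cite{SWY} uses about $k\log(N/k)$ bits for each bit of accuracy, so the two logarithms above are multiplied. The problem is whether universality forces this product.

\section{Relevant prior work}\label{sec:prior}

\subsection{Memoryless scalar quantization}
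If each dithered sample is rounded separately, consistent reconstruction has error of order $k/m$ up to logarithms \cite{J}. Iterative algorithms attain such rates, as shown by Matsumoto and Mazumdar \cite{MM} for one-bit measurements and by Chen and Yuan \cite{CY} more generally. Chen and Maleki \cite{CM} extended the one-bit result to non-sparse signals. These algorithms quantize the current estimate and compare the outcome with the data. Their analysis shows that this residual is uniformly close to a linear function of the error. We use the same strategy.

\subsection{Sigma-Delta quantization for compressed sensing}\label{sec:SD}
An $r$th-order $\sd$ scheme produces $q\in(\mathcal A_\delta^K)^m$ and a state vector $u$ with
\begin{equation}\label{eq:state}
y-q=D^ru.
\end{equation}
It is \emph{stable with range $\mu$ and constant $\gamma$} if $\|y\|_\infty\le\mu$ implies $\|u\|_\infty\le\gamma$. The \emph{greedy} scheme starts from $u_i=0$ for $i\le0$ and forms
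\[
v_i=y_i+\sum_{j=1}^r(-1)^{j-1}\binom rju_{i-j}.
\]
It takes $q_i$ to be the letter nearest to $v_i$, with ties broken upwards, and sets $u_i=v_i-q_i$. For this scheme we always assume $0<\mu<(K-2^{r-1}+\frac12)\delta$. If $\|y\|_\infty\le\mu$, induction gives $|v_i|<K\delta$ and $u_i\in[-\delta/2,\delta/2)$. Since $S^r(q-\frac\delta2\one)\in\delta\Z^m$, equation \eqref{eq:state} then yields
\begin{equation}\label{eq:saw}
u/\delta=\psi\big(S^r(y/\delta-\tfrac12\one)\big),\qquad S^r(q/\delta-\tfrac12\one)=\big[S^r(y/\delta-\tfrac12\one)\big].
\end{equation}
This description is classical. It underlies G\"unt\"urk's count of quantization cells in the appendix of \cite{SWY}.

The use of $\sd$ schemes in compressed sensing began with \cite{GLPSY}, and \cite{SWY15} added stability and robustness. Compression by integrating and subsampling the bit-stream was analyzed in \cite{IS,DS}. Huynh and Saab \cite{HS} applied a filter to disjoint blocks of samples. Part (i) of Theorem~\ref{thm:main} is a variant of their argument, and we do not claim its exponent as new. In \cite{SWY15,HS} the state $u$ is treated as an unknown bounded vector. Our gain comes from estimating it.

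Nonlinear decoding has a long history for constant and bandlimited inputs. Thao and Vetterli argued that consistent estimates improve on linear filtering \cite{TV94}, and derived lower bounds for oversampled quantization by counting cells \cite{TV96}. Correcting an estimate by passing it through a copy of the modulator is also a known idea; see \cite{replica} and its references.

In our setting the difficulty is that $u$ remembers the whole past. A small error in $x$, or a little noise, accumulates under $S^r$ and spoils a simulation started at time zero. We therefore treat the state at the start of each block as a further unknown. We then show that the possible accumulated drifts have small entropy (Lemma~\ref{lm:drift}). This makes the bound uniform without a logarithmic loss.

\subsection{Other quantizers and lower bounds on the bit rate}
Distributed noise shaping \cite{Chou,HS} and adaptive thresholds \cite{BFNPW} give errors that decay exponentially in $m/(k\log(N/k))$, up to further logarithms for structured matrices. They use different quantizers, and no fixed-order greedy scheme in our setting can match them as a function of $m$. Their bit rates show the same product of logarithms. Do Ba, Indyk, Price and Woodruff \cite{DIPW} proved a lower bound of this form for linear sketches, by stacking sparse vectors at geometric scales and subtracting them one at a time. We use their stacking, but replace the subtraction by a reflection of $\Phi$. This allows arbitrary nonlinear encoders.

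\section{Encoding quantized compressive samples: gaining one order}\label{sec:aic}

\noindent{\bf Compressive sampling and quantization.} We apply a stable scheme to $y=\Phi x+e+\tau$. The pair $(x,e)$ is \emph{admissible} if $\|\Phi x\|_\infty+\|e\|_\infty+\|\tau\|_\infty\le\mu$.

\medskip\noindent{\bf Encoding.} Let $L\le m$ be a multiple of $r+1$ and let $n=\lfloor m/L\rfloor\ge m/(2L)$. We use only the first $Ln$ samples, so we assume $m=Ln$. Cut $\{1,\dots,m\}$ into $L$ consecutive \emph{windows} of length $n$. Group these into consecutive \emph{blocks} of $r+1$ windows. A block has length $\lambda=(r+1)n$, and $\cB$ denotes the partition into blocks.

Let $G$ be the block diagonal matrix that applies $S^r$ separately in each block. Let $W\in\R^{L\times m}$ sum the entries in each window. The encoder is
\[
\mathcal E(q)=WGq.
\]
It runs causally, with $r+1$ digital accumulators that are periodically reset. After a known shift and division by $\delta$, each entry of $\mathcal E(q)$ is an integer between $0$ and $(2K-1)n\lambda^r$. We may therefore take
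\begin{equation}\label{eq:rate}
\cR=L\log_2(2Kn\lambda^r).
\end{equation}
This is at most $L\log_2(2Km^{r+1})$, the rate in \cite{SWY}.

\medskip\noindent{\bf Decoding.} Let $\cP\subset\R^m$ be the space of vectors that agree on each block with a polynomial of degree less than $r$. For $i$ in a block $B$,
\[
((S^r-G)f)_i=\sum_{j<\min B}\binom{i-j+r-1}{r-1}f_j,
\]
so $(S^r-G)f\in\cP$ for every $f$. By \eqref{eq:state},
\begin{equation}\label{eq:local}
u=G(y-q)+p^*,\qquad p^*:=(S^r-G)(y-q)\in\cP.
\end{equation}
The decoder alternates between estimating $(x,p^*)$ and estimating $u$. Put $Z=Ln^{r+1/2}$ and $\ell_*=1+\lceil\log_2n\rceil$, and let $\Lambda$ be the constant in Theorem~\ref{thm:main}. Starting from $u^0=0$, compute for $\ell=1,\dots,\ell_*$
\begin{align}
(x^\ell,p^\ell)&\in\arg\min_{z\in\R^N,\ p\in\cP}\ \frac{\|z\|_1}{\sqrt k}+\frac\Lambda Z\big\|W\big(G(\Phi z+\tau)+p-u^{\ell-1}\big)-\mathcal E(q)\big\|_1,\label{eq:LP}\\
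u^\ell&=\delta\,\psi\Big(\delta^{-1}\big(G(\Phi x^\ell+\tau-\tfrac\delta2\one)+p^\ell\big)\Big).\label{eq:update}
\end{align}
The output is $\hat x=x^{\ell_*}$. Problem \eqref{eq:LP} is a linear program with $O(N+L)$ variables, and any minimizer may be used.

\section{Main Results}\label{sec:main}

\begin{thm}\label{thm:main}
Let $r\ge1$ and let $\Phi$ be an $m\times N$ sub-Gaussian matrix. There are constants $C_0,c,\Lambda$ such that each statement below holds with probability at least $1-5\ee^{-cL}$.
\begin{enumerate}[(i)]
\item Let $L\ge C_0k\log(\ee N/k)$. For every stable scheme, every $\tau$ and every admissible $(x,e)$,
\[
\|x-\hat x\|_2\lesssim(\gamma+\delta)\Big(\frac Lm\Big)^{r-1/2}+\frac{\|e\|_{\cB}}{\sqrt{mL}}+\frac{\sigma_k(x)}{\sqrt k}.
\]
\item Let $L\ge C_0k\log(\ee NKn/k)$ and $0<\theta\le1$, and let the scheme be greedy. Let $\tau$ be uniform on $[-\theta\delta,\theta\delta]^m$ and independent of $\Phi$. For every admissible $(x,e)$,
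\begin{equation}\label{eq:main}
\|x-\hat x\|_2\lesssim_\theta\delta\Big(\frac Lm\Big)^{r+1/2}+\frac{\|e\|_{\cB}}{\sqrt{mL}}+\frac{\sigma_k(x)}{\sqrt k}.
\end{equation}
\item Let $L$, $\theta$ and the scheme be as in (ii), let $\Phi$ be Gaussian, and let $\tau=0$. Then \eqref{eq:main} holds for every admissible $(x,e)$ with $\|x\|_2\ge\theta\delta$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:intro} follows from (ii). Indeed $\|e\|_{\cB}\le m\|e\|_\infty$, and $\log(\ee NKn/k)\le3\log(\ee N/k)$ when $K,n\le N/k$. The failure probability in \cite{SWY} is stated with $\sqrt{mL}$ in place of $L$, but the union bound in that proof also contains terms $\ee^{-cL}$.

\begin{cor}[rate-distortion relationship]\label{cor:RD}
On the event in Theorem~\ref{thm:main}(ii), every admissible $(x,0)$ satisfies
\[
\|x-\hat x\|_2\lesssim_\theta K\delta\,2^{-\frac{r+1/2}{r+1}\frac{\cR}{L}}+\frac{\sigma_k(x)}{\sqrt k}.
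\]
\end{cor}

The corresponding coefficient of $\cR/L$ in \cite{SWY} is $(r/2-3/4)/(r+1)$. We now turn to lower bounds.

\begin{thm}[optimality of the exponent]\label{thm:cells}
Let $\Phi$, $\tau$ and the scheme be as in Theorem~\ref{thm:main}(ii), with $\mu>\theta\delta$, and let $m\ge k\log(\ee m)$. With probability at least $9/10$, there are admissible pairs $(x,0)$ and $(x',0)$ with the same output $q$, such that $x,x'$ are supported on $\{1,\dots,k\}$ and
\[
\|x-x'\|_2\gtrsim_{\theta,\mu/\delta}\delta\Big(\frac km\Big)^{r+1/2}.
\]
\end{thm}

\begin{remark}\label{rem:dead}
The dither cannot simply be dropped from (ii). Let $\Phi$ have random $\pm1$ entries and first column $\phi$, and let $\tau=e=0$ and $\mu>\delta/2$. By \eqref{eq:saw}, all admissible signals $(\delta/2+h,0,\dots,0)$ with $|h|\,\|S^r\phi\|_\infty<\delta/2$ give $q=\delta\phi/2$. Kolmogorov's maximal inequality gives $\|S^r\phi\|_\infty\le m^{r-1}\|S\phi\|_\infty\le10m^{r-1/2}$ with probability at least $0.99$. So the exponent of $m$ in (i) is optimal under the hypotheses of (i).
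\end{remark}

\begin{thm}[optimality of the bit rate]\label{thm:bits}
Let $\Phi$ be an $m\times N$ Gaussian matrix, with $m$ arbitrary, $k\ge2$ and $N\ge256k$. Let $\omega$ be a random seed independent of $\Phi$. Let $F$ and $\Delta$ be measurable maps, where $F$ takes at most $2^{\cR}$ values. Let $C_*\ge1$ and $0<\cD\le\varrho/40$. Suppose that for each fixed $x$ with $\|x\|_2\le\varrho$,
\[
\PP\Big(\big\|x-\Delta(F(\Phi x,\omega),\Phi,\omega)\big\|_2\le\cD+C_*\frac{\sigma_k(x)}{\sqrt k}\Big)\ge\frac34.
\]
Then $\cR\gtrsim_{C_*}k\log(N/k)\,\min\{\log(\varrho/\cD),\sqrt{N/k}\}$.
\end{thm}

\begin{remark}
To compare this with \eqref{eq:rate}, fix the quantizer and $\theta<\mu/\delta$. Take $L$ of order $k\log(N/k)$, $m\le N$, and $n$ at least a large multiple of $\log m$. A fixed signal of norm at most $\varrho=c(\mu-\theta\delta)/\sqrt{\log m}$ is admissible with probability at least $0.9$. Thus our converter satisfies the hypothesis with $\omega=\tau$ and $\cD$ of order $\delta n^{-r-1/2}$. Both \eqref{eq:rate} and the lower bound are then of order $k\log(N/k)\log n$. The lower bound uses stability. It does not apply to converters designed only for exactly sparse signals.
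\end{remark}

\section{Proof of Theorem \ref{thm:main} and its corollary}\label{sec:upper}

All statements scale with $\delta$, so we take $\delta=1$ from now on.

\subsection{Preliminaries}
We use two standard facts on sub-Gaussian variables \cite{V}. First, the conditions $\E\exp(X^2/s^2)\le2$, $\PP(|X|>t)\le2\ee^{-t^2/s^2}$ for all $t$, and $(\E|X|^p)^{1/p}\le s\sqrt p$ for all $p\ge1$ are equivalent up to absolute factors in $s$. Second, if independent centered variables $X_i$ satisfy them with parameter $s$, then $\sum a_iX_i$ does so with parameter $Cs\|a\|_2$.

For $h\in\R^N$ and $g\in\R^m$, put
\[
\|h\|_*=\|h\|_2+\frac{\|h\|_1}{\sqrt k},\qquad\|g\|_\circ=\sum_{B\in\cB}\|g_B\|_\infty,\qquad\osc_Jg=\max_{i\in J}g_i-\min_{i\in J}g_i.
\]
The definitions give
\begin{equation}\label{eq:basic}
\|Wg\|_1\le\lambda\|g\|_\circ,\qquad\|Gf\|_\circ\le\lambda^{r-1}\|f\|_{\cB}.
\end{equation}
If $h=h_0+h_1+\cdots$ is split into groups of $s$ coordinates in order of decreasing magnitude, then $\|h_j\|_2\le\|h_{j-1}\|_1/\sqrt s$. Hence
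\begin{equation}\label{eq:shell}
\sum_{j\ge1}\|h_j\|_2\le\|h\|_1/\sqrt s.
\end{equation}

\begin{lm}\label{lm:poly}
Let $p\in\cP$ and let $B$ be a block.
\begin{enumerate}[(a)]
\item $\|p_B\|_\infty\lesssim\max|p_i|$, where $i$ ranges over the right endpoints of the first $r$ windows of $B$.
\item The $r+1$ window sums of $p$ in $B$ have vanishing $r$th difference, and $n\|p\|_\circ\lesssim\|Wp\|_1$.
\item The total variation of $p$ on $B$ is at most $2r\|p_B\|_\infty$.
\end{enumerate}
\end{lm}
\begin{proof}
Index $B$ by $1,\dots,\lambda$ and write $p_i=\varphi(i/n)$ with $\deg\varphi<r$. Part (a) is Lagrange interpolation at $1,\dots,r$. The window averages are $\bar\varphi(1),\dots,\bar\varphi(r+1)$, where $\bar\varphi(\xi)=\frac1n\sum_{l=0}^{n-1}\varphi(\xi-l/n)$ has degree less than $r$. In the monomial basis, the map $\varphi\mapsto\bar\varphi$ is triangular, with unit diagonal and entries bounded by $2^r$. Its inverse is therefore bounded uniformly in $n$, and interpolating $\bar\varphi$ gives (b). The increments of $p_B$ are the values of a polynomial of degree less than $r$. So $p_B$ consists of at most $r$ monotone runs, which gives (c).
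\end{proof}

The next two lemmas are net arguments of the usual restricted isometry type (cf.\ \cite{FR}).

\begin{lm}\label{lm:max}
Let $\cJ$ be a fixed partition into at most $P$ intervals, where $P\ge k\log(\ee N/k)$. With probability at least $1-\ee^{-5P}$, we have $\|\Phi h\|_{\cJ}\lesssim\sqrt{mP}\,\|h\|_*$ for all $h\in\R^N$.
\end{lm}
\begin{proof}
Fix a unit vector $h$, and let $Y_J$ be the term of $\|\Phi h\|_{\cJ}$ that belongs to $J$. The entries of $\Phi h$ are independent, centered and sub-Gaussian. Doob's inequality, applied to exponentials of the partial sums, gives $\PP(Y_J>t\sqrt{|J|})\le2\ee^{-ct^2}$. Hence $\E\exp(c'Y_J^2/|J|)\le2$. The $Y_J$ are independent, so $\sum_JY_J^2/|J|\le CP$ except with probability $\ee^{-8P}$. In that case Cauchy--Schwarz gives $\sum_JY_J\le\sqrt{CmP}$.

Take a $\frac12$-net of the unit sphere in each coordinate subspace of dimension $k$. Together these nets have at most $\binom Nk5^k\le\ee^{3P}$ points. Since $h\mapsto\|\Phi h\|_{\cJ}$ is a seminorm, the bound on the nets extends to all $k$-sparse unit vectors at the cost of a factor $2$. Finally apply \eqref{eq:shell} with $s=k$.
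\end{proof}

\begin{lm}\label{lm:nsp}
If $L\ge Ck\log(\ee N/k)$, then with probability at least $1-2\ee^{-cL}$,
\[
\|h\|_2\le\frac{C_1}Z\|W(G\Phi h+p)\|_1+\frac{\|h\|_1}{4\sqrt k}\qquad\text{for all }h\in\R^N,\ p\in\cP.
\]
\end{lm}
\begin{proof}
Let $L'=L/(r+1)$, and let $V\in\R^{L'\times L}$ take the $r$th difference of the window sums in each block. Then $VWp=0$ by Lemma~\ref{lm:poly}(b). The rows of $VWG$ are copies of one vector $v\in\R^\lambda$, placed on disjoint blocks. We have $(S^{r+1}\one)_i=\binom{i+r}{r+1}$, and this polynomial in $i$ vanishes at $0$. So $\langle v,\one\rangle$ is its $(r+1)$st difference with step $n$, which equals $n^{r+1}$. Hence $\|v\|_2\ge n^{r+1}/\sqrt\lambda\gtrsim n^{r+1/2}$. The matrix $A=VWG\Phi/\|v\|_2$ is sub-Gaussian with parameter $Cc_\Phi$, and
\[
\|Ah\|_1/L'\lesssim\|W(G\Phi h+p)\|_1/Z.
\]

For a unit vector $h$, the entries of $Ah$ are independent, with variance one and bounded fourth moment. By H\"older's inequality, $b\le\E|(Ah)_i|\le1$ for a constant $b>0$. Sub-Gaussian concentration gives $b/2\le\|Ah\|_1/L'\le2$ except with probability $2\ee^{-c'L}$. Let $s=\min\{N,C'k\}$ with $C'=\lceil16(1+16/b)^2\rceil$. Take a union bound over $(b/16)$-nets of the unit spheres of the coordinate subspaces of dimension $s$. With the stated probability,
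\[
\tfrac b4\|h\|_2\le\|Ah\|_1/L'\le4\|h\|_2\qquad\text{for all $s$-sparse }h.
\]
If $s=N$ we are done. Otherwise, \eqref{eq:shell} gives for arbitrary $h$
\[
\|h\|_2\le\|h_0\|_2+\frac{\|h\|_1}{\sqrt s}\le\frac4b\,\frac{\|Ah\|_1}{L'}+\Big(1+\frac{16}b\Big)\frac{\|h\|_1}{\sqrt s},
\]
and the last term is at most $\|h\|_1/(4\sqrt k)$.
\end{proof}

A perturbation $f$ of the input moves the argument of $\psi$ in \eqref{eq:saw} by $S^rf$. This drift may be large. The next lemma shows that it nevertheless has a short description.

\begin{lm}\label{lm:drift}
There is a deterministic family $(\pi_\nu)_{\nu\in\Z^L}$ in $\cP$ such that for every $f\in\R^m$, some $\nu$ satisfies
\[
\|\nu\|_1+n\|S^rf-\pi_\nu\|_\circ\lesssim L+n^r\|f\|_{\cB}.
\]
\end{lm}
\begin{proof}
Given $\nu$, put $a=S^r\nu\in\Z^L$. Define $\pi_\nu\in\cP$ by requiring $(\pi_\nu)_{jn}=a_j/n$ whenever window $j$ is among the first $r$ windows of its block.

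Given $f$, let $g=S^rf$, and extend both by zero to indices $i\le0$. Choose $a_j=\lfloor ng_{jn}\rfloor$ and $\nu=D^ra$. Then
\[
|\nu_j|\le2^r+n\Big|\sum_{l=0}^r(-1)^l\binom rlg_{(j-l)n}\Big|.
\]
We have $(1-z^n)^r(1-z)^{-r}=(1+z+\dots+z^{n-1})^r$. So the sum over $l$ is a total of $n^{r-1}$ sums of $f$ over subintervals of $((j-r)n,jn]$. This range meets at most two blocks, and each block meets at most $2r+1$ such ranges. The sum of $f$ over a subinterval of a block is at most twice that block's term in $\|f\|_{\cB}$, in absolute value. Summing over $j$ gives the bound on $\|\nu\|_1$.

The vector $g-Gf-\pi_\nu$ lies in $\cP$. At the interpolation nodes of a block $B$, its absolute value is at most $1/n+\|(Gf)_B\|_\infty$. Lemma~\ref{lm:poly}(a) gives $\|g-\pi_\nu\|_\circ\lesssim L/n+\|Gf\|_\circ$, and \eqref{eq:basic} finishes the proof.
\end{proof}

The last lemma says that sums of rounded values respond almost linearly to shifts. The error is a small fraction of the response, plus a constant per interval on average. The proof is in the Appendix.

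\begin{lm}\label{lm:cross}
Let $\zeta\in\R^m$ have i.i.d.\ entries that are either uniform on $[-\theta,\theta]$, or centered Gaussian with standard deviation at least $\theta/2$. Fix $s\in\R^m$, $0<\kappa\le1$, $w\ge0$ and a partition $\cJ$ into $P$ intervals. Put $t=s+S^r\zeta$ and
\[
\Gamma_J(a)=\sum_{i\in J}\big([t_i+a/|J|]-[t_i]\big),\qquad\Omega(g)=\sum_{J\in\cJ}|J|\big(2\kappa\|g_J\|_\infty+\osc_Jg\big).
\]
With probability at least $1-\ee^{-w}$, for all $a\in\Z^{\cJ}$ and all $g\in\R^m$,
\begin{align}
\sum_J|\Gamma_J(a_J)-a_J|&\le\kappa\|a\|_1+C_{\kappa,\theta}(P+w),\label{eq:cross1}\\
\sum_J\Big|\sum_{i\in J}\big(\psi(t_i+g_i)-\psi(t_i)\big)\Big|&\le\Omega(g)+C_{\kappa,\theta}(P+w).\label{eq:cross2}
\end{align}
\end{lm}

\subsection{Proofs of main results}
\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Recall that $\sqrt{mL}=L\sqrt n$, and put
\[
\eta=\frac{\|e\|_{\cB}}{L\sqrt n}+\frac{\sigma_k(x)}{\sqrt k},\qquad\bar\eta=\eta+n^{-r-1/2},\qquad E_\ell=\|x^\ell-x\|_*+\frac nZ\|p^\ell-p^*\|_\circ.
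\]
We work on the events of Lemma~\ref{lm:nsp} and of Lemma~\ref{lm:max} with $\cJ=\cB$ and $P=L$. By \eqref{eq:basic},
\begin{equation}\label{eq:up}
n\|G\Phi h\|_\circ\lesssim n^r\|\Phi h\|_{\cB}\lesssim Z\|h\|_*,\qquad n\|Ge\|_\circ\lesssim n^r\|e\|_{\cB}\le Z\eta.
\end{equation}

\medskip\noindent\emph{Step 1: one linear program.} Take $\Lambda=2C_1+1$. By \eqref{eq:local}, the residual in \eqref{eq:LP} at $(x,p^*)$ is $W(u-u^{\ell-1}-Ge)$. Denote its $\ell_1$ norm by $Z\rho$. Put $h=x^\ell-x$, $p=p^\ell-p^*$ and $d=\|W(G\Phi h+p)\|_1/Z$. The residual at the minimizer has norm at least $Z(d-\rho)$. Splitting off the $k$ largest entries of $x$ gives
\[
\|x+h\|_1-\|x\|_1\ge\|h\|_1-2\sqrt k\|h\|_2-2\sigma_k(x).
\]
Minimality and Lemma~\ref{lm:nsp} therefore yield
\[
\frac{\|h\|_1}{\sqrt k}+\Lambda d\le2\|h\|_2+2\eta+2\Lambda\rho\le2C_1d+\frac{\|h\|_1}{2\sqrt k}+2\eta+2\Lambda\rho.
\]
Thus $\|h\|_1/\sqrt k+d\lesssim\eta+\rho$, and Lemma~\ref{lm:nsp} gives the same bound for $\|h\|_2$. By Lemma~\ref{lm:poly}(b), \eqref{eq:basic} and \eqref{eq:up}, we have $n\|p\|_\circ\lesssim\|Wp\|_1\lesssim Z(d+\|h\|_*)$ and $\|WGe\|_1\lesssim Z\eta$. Altogether,
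\begin{equation}\label{eq:step}
E_\ell\le C_2\big(\eta+\|W(u^{\ell-1}-u)\|_1/Z\big).
\end{equation}
Since $\|W(u^{\ell-1}-u)\|_1\le m(\gamma+\frac12)$, every $\ell\ge1$ satisfies
\begin{equation}\label{eq:first}
E_\ell\lesssim(\gamma+1)n^{-r+1/2}+\eta.
\end{equation}
This proves (i). From now on the scheme is greedy, so $\gamma=\frac12$.

\medskip\noindent\emph{Step 2: the seminorm $\Omega$.} Let $0<\kappa\le1$ be a constant to be chosen, and let $M=\lceil\kappa^{-2}\rceil$. If $n<M$, then \eqref{eq:first} already implies \eqref{eq:main}. Otherwise, cut each window into $M$ intervals of length at most $2n/M$. Call this partition $\cJ$. Its seminorm $\Omega$ satisfies
\begin{equation}\label{eq:Om}
\Omega(g)\le4\lambda\|g\|_\circ,\qquad\Omega(g)\le2\kappa\lambda\|g\|_\circ+\frac{2n}M\sum_J\osc_Jg.
\end{equation}
We add the event of Lemma~\ref{lm:max} for $\cJ$, on which $\|\Phi h\|_{\cJ}\lesssim L\sqrt{Mn}\,\|h\|_*$.

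If $r=1$, then $\sum_J\osc_J(Gf)\le2\|f\|_{\cJ}$. If $r\ge2$, the increments of $Gf$ in a block $B$ are entries of $S^{r-1}f_B$, so $\sum_J\osc_J(Gf)\le\lambda^{r-1}\|f\|_{\cB}$. In both cases $n\sum_J\osc_J(G\Phi h)\lesssim\sqrt M\,Z\|h\|_*$. For $p\in\cP$, Lemma~\ref{lm:poly}(c) gives $\sum_J\osc_Jp\le2r\|p\|_\circ$. Now \eqref{eq:up}, \eqref{eq:Om} and $M^{-1/2}\le\kappa$ give
\begin{equation}\label{eq:small}
\Omega(G\Phi h+p)\le C_3\kappa\big(Z\|h\|_*+n\|p\|_\circ\big)\qquad(h\in\R^N,\ p\in\cP).
\end{equation}
Neither $C_2$ nor $C_3$ depends on $\kappa$. We fix $\kappa=\min\{1,1/(2C_2C_3)\}$.

\medskip\noindent\emph{Step 3: a net for the signals.} An admissible $x$ has $\|\Phi x\|_\infty\le K$, so $\|WG\Phi x\|_1\le m\lambda^rK$. Apply Lemma~\ref{lm:nsp} with $h=x$ and $p=0$, and use $\|x\|_1\le\sqrt k\|x\|_2+\sigma_k(x)$. This gives
\[
\|x\|_2\le C_4K\sqrt n+\eta/3.
\]
Let $\mathcal N$ be an $n^{-r-1/2}$-net, containing $0$, in the set of $2k$-sparse vectors of norm at most $2C_4K\sqrt n$. The volume bound allows $\log|\mathcal N|\lesssim k\log(\ee NKn/k)$, so $|\mathcal N|\le\ee^L$ if $C_0$ is large. For every admissible $(x,e)$ there is $x_0\in\mathcal N$ with
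\begin{equation}\label{eq:net}
\|x-x_0\|_*\lesssim\bar\eta.
\end{equation}
Indeed, if $\|x\|_2>2C_4K\sqrt n$, then $\|x\|_2\le\eta$ and $x_0=0$ works. Otherwise let $x'$ keep the $2k$ largest entries of $x$. The remaining entries are at most $\sigma_k(x)/k$ in magnitude, so $\|x-x'\|_*\le2\sigma_k(x)/\sqrt k$. A net point nearest to $x'$ then works.

\medskip\noindent\emph{Step 4: a uniform estimate around the true state.} For $x_0\in\mathcal N$ and $\nu\in\Z^L$, apply Lemma~\ref{lm:cross} to the partition $\cJ$, with
\[
t=S^r(\Phi x_0+\tau-\tfrac12\one)+\pi_\nu,\qquad w=3L+\|\nu\|_1.
\]
For (ii), condition on $\Phi$ and take $\zeta=\tau$. For (iii), take $\zeta=\Phi x_0$, and use only the net points with $\|x_0\|_2\ge\theta/2$. Since $\sum_{j\in\Z}\ee^{-|j|}<\ee$, the failure probabilities add up to at most $\ee^L\ee^L\ee^{-3L}=\ee^{-L}$. We add the event that none of these failures occurs. The total failure probability is now at most $5\ee^{-cL}$, and the rest of the proof is deterministic.

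Fix an admissible $(x,e)$ and choose $x_0$ as in \eqref{eq:net}. In case (iii), if $\|x_0\|_2<\theta/2$, then $\theta/2\le\|x-x_0\|_2\lesssim\bar\eta$, and \eqref{eq:main} follows from \eqref{eq:first}. So we may assume that \eqref{eq:cross2} is available for $x_0$.

Put $f=\Phi(x-x_0)+e$. By \eqref{eq:up} and \eqref{eq:net}, we have $L+n^r\|f\|_{\cB}\lesssim Z\bar\eta$. Choose $\nu$ by Lemma~\ref{lm:drift}, and let $g_0=S^rf-\pi_\nu$. By \eqref{eq:Om},
\[
L+\|\nu\|_1+\Omega(g_0)\lesssim Z\bar\eta.
\]
For this pair $(x_0,\nu)$ we have $t+g_0=S^r(y-\frac12\one)$. Hence \eqref{eq:saw} gives $u=\psi(t+g_0)$, and $\psi(u+g)=\psi(t+g_0+g)$ for every $g$. Apply \eqref{eq:cross2} to $g_0+g$ and to $g_0$. Each window is a union of intervals of $\cJ$, so
\begin{equation}\label{eq:key}
\|W(\psi(u+g)-u)\|_1\le\Omega(g)+C_\theta Z\bar\eta\qquad\text{for all }g\in\R^m.
\end{equation}

\medskip\noindent\emph{Step 5: contraction.} Since $G(q-\frac12\one)\in\Z^m$, equations \eqref{eq:local} and \eqref{eq:update} give
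\[
u^\ell=\psi\big(u+G\Phi(x^\ell-x)+(p^\ell-p^*)-Ge\big).
\]
We have $\Omega(Ge)\lesssim Z\eta$ by \eqref{eq:up} and \eqref{eq:Om}. Combining \eqref{eq:step}, \eqref{eq:key} and \eqref{eq:small}, we obtain
\[
E_{\ell+1}\le C_2C_3\kappa E_\ell+C'_\theta\bar\eta\le\tfrac12E_\ell+C'_\theta\bar\eta.
\]
Therefore $E_{\ell_*}\le E_1/n+2C'_\theta\bar\eta$. By \eqref{eq:first} this is $\lesssim_\theta\bar\eta$, which is \eqref{eq:main}.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:RD}]
By \eqref{eq:rate}, $n^{-(r+1)}=2K(r+1)^r2^{-\cR/L}$. Raise this to the power $(r+\frac12)/(r+1)$ and substitute it in \eqref{eq:main}.
\end{proof}

\section{Proofs of Theorems \ref{thm:cells} and \ref{thm:bits}}\label{sec:lower}

\begin{proof}[\bf Proof of Theorem \ref{thm:cells}]
We keep the first $k$ columns of $\Phi$, so that $N=k$. Let $U\subset\R^k$ be the centered ball of radius $\rho=c_0(k/m)^{r+1/2}$, where $c_0\le1$. Then $\rho^2\le c_0^2/\log(\ee m)$. If $c_0$ is small enough in terms of $\mu-\theta$ and $c_\Phi$, each $x\in U$ satisfies
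\[
\PP(\|\Phi x\|_\infty>\mu-\theta)\le2m\exp\big(-c(\mu-\theta)^2/\rho^2\big)\le0.01.
\]
By Fubini's theorem and Markov's inequality, with probability at least $0.98$ the admissible signals fill at least half of $U$. We show that they produce at most $\ee^{C_\theta k}$ outputs.

Put $L=(r+1)k$ and $n=\lceil m/L\rceil\le m/k$. Append independent rows to $\Phi$ and independent entries to $\tau$ until there are $Ln$ of them. There are then $k$ blocks. By \eqref{eq:saw}, the original output $q$ of an admissible $x$ is determined by
\[
I(x)=\big[S^r(\Phi x+\tau-\tfrac12\one)\big].
\]
Apply Lemma~\ref{lm:max} with $\cJ=\cB$ and $P=k$. For each $\nu\in\Z^L$, apply Lemma~\ref{lm:cross} with $\cJ=\cB$, $\kappa=1$, $t=S^r(\tau-\frac12\one)+\pi_\nu$ and $w=3L+\|\nu\|_1$. These events fail with total probability at most $\ee^{-5}+\ee^{-2L}<0.03$.

For $x\in U$ we now have $n^r\|\Phi x\|_{\cB}\lesssim kn^{r+1/2}\rho\le k$. Choose $\nu$ by Lemma~\ref{lm:drift} for $f=\Phi x$, and put $a_B=\lceil\lambda\|(S^r\Phi x-\pi_\nu)_B\|_\infty\rceil$. Then $\|\nu\|_1+\|a\|_1\lesssim k$. As $(\nu,a)\in\Z^{(r+2)k}$, there are at most $\ee^{Ck}$ such pairs.

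Given the pair, each $I(x)_i$ with $i\in B$ lies between $[t_i-a_B/\lambda]$ and $[t_i+a_B/\lambda]$. Let $d_i\ge0$ be the difference of these two integers. Applying \eqref{eq:cross1} to $a$ and to $-a$ gives
\[
\sum_id_i=\sum_B\big(\Gamma_B(a_B)-\Gamma_B(-a_B)\big)\lesssim_\theta k.
\]
Each pair allows at most $\prod_i(1+d_i)\le\exp(\sum_id_i)$ values of $I(x)$. This proves the count.

Some output is therefore shared by a set of admissible signals of volume at least $\frac12\ee^{-C_\theta k}\operatorname{vol}(U)$. A set lies in a ball whose radius is its diameter, so this set has diameter at least $\frac12\ee^{-C_\theta}\rho$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:bits}]
Put $\beta=1/(40C_*)$ and $d=\lfloor\sqrt{N/k}\rfloor\ge16$. Let $T$ be the largest integer in $[1,d]$ with $\cD\le\varrho\beta^{T-1}/40$. Then $T\gtrsim_{C_*}\min\{\log(\varrho/\cD),\sqrt{N/k}\}$.

Since $T(k-1)d\le N-1$, we can choose $T(k-1)$ disjoint groups of $d$ coordinates in $\{2,\dots,N\}$. Assign $k-1$ groups to each level $j=0,\dots,T-1$. Let $X_j$ have the entry $(k-1)^{-1/2}$ at one uniformly random position in each group of level $j$, and zeros elsewhere. The positions are independent of each other and of $(\Phi,\omega)$. Put
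\[
X=\frac\varrho2\sum_{j=0}^{T-1}\beta^jX_j,\qquad Y=F(\Phi X,\omega).
\]
Then $\|X\|_2\le\varrho$.

Fix $j$. We estimate $X_j$ from $Y$, $\Phi$, $\omega$ and $X_{<j}$. Let $v=\frac\varrho2\sum_{i<j}\beta^iX_i$. Let $O$ be the reflection that exchanges $v$ and $(\|v\|_2,0,\dots,0)$, or the identity if $j=0$. It depends only on $X_{<j}$ and fixes $X-v$. Keeping the first coordinate and the entries of level $j$ shows that
\[
\sigma_k(OX)/\sqrt k\le\varrho\beta^{j+1}.
\]
Given $X$, the pair $(\Phi O,\omega)$ has the law of $(\Phi,\omega)$, and $\Phi X=(\Phi O)(OX)$. So with probability at least $3/4$,
\[
\|OX-\Delta(Y,\Phi O,\omega)\|_2\le\cD+C_*\varrho\beta^{j+1}\le\varrho\beta^j/20.
\]
Restrict this estimate to the groups of level $j$ and divide it by $\varrho\beta^j/2$. On the event above, the result is within $1/10$ of $X_j$.

In each group, guess the position of the largest entry. A wrong guess contributes at least $1/(2(k-1))$ to the squared error. So on this event at most a fraction $1/50$ of the guesses are wrong. The error probability, averaged over the groups, is thus at most $\frac14+\frac1{50}<\frac12$. Fano's inequality, applied to each group, gives
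\[
H(X_j\mid Y,\Phi,\omega,X_{<j})\le(k-1)\big(1+\tfrac12\log_2d\big).
\]
Without $Y$, the conditional entropy is $(k-1)\log_2d$. By the chain rule for mutual information,
\[
\cR\ge\sum_{j=0}^{T-1}I(X_j;Y\mid\Phi,\omega,X_{<j})\ge T(k-1)\big(\tfrac12\log_2d-1\big)\ge\tfrac14T(k-1)\log_2d.\qedhere
\]
\end{proof}

\section{Appendix}
\begin{proof}[\bf Proof of Lemma \ref{lm:cross}]
Put $\beta=\kappa/7$. We first show that $t_i$ modulo $1$ is almost uniform given the distant past. For both laws of $\zeta_1$ there is $\rho=\rho(\theta)<1$ such that
\[
|\E\,\ee^{2\pi\mathrm ij\zeta_1}|\le\min\{\rho,C_\theta/|j|\}\qquad(j\in\Z\setminus\{0\}).
\]
Let $i\ge T\ge2$. Then $t_i$ is the sum of $\sum_{l=0}^{T-1}\binom{l+r-1}{r-1}\zeta_{i-l}$ and a function of $\zeta_1,\dots,\zeta_{i-T}$. The coefficients are positive integers. So, given $\zeta_1,\dots,\zeta_{i-T}$, the $j$th Fourier coefficient of the law of $t_i$ modulo $1$ has modulus at most $\rho^{T-2}C_\theta^2/j^2$. Fix $T=T(\kappa,\theta)$ so that these bounds sum to at most $\beta$ over $j\ne0$. The conditional law then has a density with values in $[1-\beta,1+\beta]$.

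Fix $a\in\Z^{\cJ}$ and signs $\varsigma_J\in\{\pm1\}$. For $i\in J$, put
\[
\alpha_i=a_J/|J|,\qquad\xi_i=\varsigma_J\big([t_i+\alpha_i]-[t_i]-\alpha_i\big).
\]
Then $\sum_i|\alpha_i|=\|a\|_1$ and $|\xi_i|\le1$, and $\xi_i$ depends only on $t_i$ modulo $1$. Under the uniform law, $\xi_i$ has mean zero and mean absolute value $2b(1-b)\le2|\alpha_i|$, where $b$ is the fractional part of $|\alpha_i|$. Under the conditional law, its mean is therefore at most $2\beta|\alpha_i|$ and its second moment is at most $4|\alpha_i|$. Since $\ee^z\le1+z+z^2$ for $|z|\le1$,
\[
\E\big(\ee^{\beta\xi_i}\mid\zeta_1,\dots,\zeta_{i-T}\big)\le\exp(6\beta^2|\alpha_i|).
\]
Condition successively within each residue class modulo $T$, and combine the $T$ classes by H\"older's inequality. This gives
\[
\E\exp\Big(\frac\beta T\sum_{i\ge T}\xi_i\Big)\le\exp\Big(\frac{6\beta^2}T\|a\|_1\Big).
\]
The terms with $i<T$ contribute at most $T$. By Markov's inequality, for $w'\ge0$,
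\[
\PP\Big(\sum_i\xi_i>T+7\beta\|a\|_1+\frac{Tw'}\beta\Big)\le\exp\Big(-\frac{\beta^2}T\|a\|_1-w'\Big).
\]
The sum of the right side over all $a$ and all signs is $Q^P\ee^{-w'}$, where $Q=2\sum_{j\in\Z}\ee^{-\beta^2|j|/T}$. We have $\sum_i\xi_i=\sum_J\varsigma_J(\Gamma_J(a_J)-a_J)$, so taking $w'=w+P\log Q$ proves \eqref{eq:cross1}.

On the same event, let $g\in\R^m$ be arbitrary. Put
\[
a_J^+=\big\lceil|J|\max_{i\in J}g_i\big\rceil,\qquad a_J^-=\big\lfloor|J|\min_{i\in J}g_i\big\rfloor.
\]
Then $\sum_{i\in J}g_i$ lies between $a_J^-$ and $a_J^+$. Rounding is monotone, so $\sum_{i\in J}([t_i+g_i]-[t_i])$ lies between $\Gamma_J(a_J^-)$ and $\Gamma_J(a_J^+)$. Subtracting the two sums gives
\[
\Big|\sum_{i\in J}\big(\psi(t_i+g_i)-\psi(t_i)\big)\Big|\le(a_J^+-a_J^-)+|\Gamma_J(a_J^+)-a_J^+|+|\Gamma_J(a_J^-)-a_J^-|.
\]
Here $a_J^+-a_J^-\le|J|\osc_Jg+2$ and $|a_J^\pm|\le|J|\,\|g_J\|_\infty+1$. Sum over $J$ and apply \eqref{eq:cross1} to $a^+$ and to $a^-$. After enlarging $C_{\kappa,\theta}$, this is \eqref{eq:cross2}.
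\end{proof}

\end{document}
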